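# A counting proof of the conditional formulae for Gibbs-type partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favaro, Lijoi and Prünster determined the factorial moments of the number of blocks of a given size in a Gibbs-type random partition, conditionally on an initial sample. We prove their formulae for the old blocks, the new blocks and their total by one count: list the blocks to be counted, delete them, and sum over what is left. The only auxiliary fact is a polynomial identity, proved by inserting one element at a time. Their limit theorem for the two-parameter Poisson–Dirichlet process follows in a few lines.

*AMS subject classifications.* 60G57, 60C05, 62F15.

*Key words and phrases.* Factorial moments, generalized Stirling numbers, Gibbs-type random partitions, species sampling.

## 1. Introduction

Let $(X_n)_{n\ge1}$ be an exchangeable sequence directed by an almost surely discrete random probability measure. Ties among $X_1,\dots,X_n$ define a random partition $\Pi_n$ of $[n]=\{1,\dots,n\}$, with $K_n$ blocks of sizes $\mathbf N=(N_1,\dots,N_{K_n})$. In species sampling the blocks are the observed species and their sizes are the frequencies. Each $\Pi_n$ is the restriction of $\Pi_{n+1}$ to $[n]$, and its law is described by the exchangeable partition probability function of Pitman [15]; see [17] for background.

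### 1.1. Gibbs-type partitions

For an integer $k\ge0$ write
$$
(x)_{k\uparrow\sigma}=\prod_{i=0}^{k-1}(x+i\sigma),\qquad (x)_k=(x)_{k\uparrow1},\qquad (x)_{[k]}=(x)_{k\uparrow(-1)} .
$$
Fix $\sigma<1$. A partition $\pi$ of a finite set has $|\pi|$ blocks and weight
$$
w(\pi)=\prod_{B\in\pi}(1-\sigma)_{|B|-1}>0 .
$$
The empty set has one partition, with no blocks and weight $1$.

**Definition 1** (Gnedin and Pitman [10]). The sequence $(\Pi_n)_{n\ge1}$ is of *Gibbs type* if there are numbers $V_{n,j}\ge0$ such that, for every $n$ and every partition $\pi$ of $[n]$,
$$
\mathbb P[\Pi_n=\pi]=V_{n,|\pi|}\,w(\pi). \tag{1}
$$

Consistency in $n$ imposes a recursion on the $V_{n,j}$, which we shall not use.

### 1.2. Examples

The two-parameter Poisson–Dirichlet process $\mathrm{PD}(\sigma,\theta)$, with $0\le\sigma<1$ and $\theta>-\sigma$, has
$$
V_{n,j}=\frac{(\theta+\sigma)_{j-1\uparrow\sigma}}{(\theta+1)_{n-1}} . \tag{2}
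$$
The case $\sigma=0$ is the Dirichlet process.

### 1.3. Aims and outline

Suppose that $n$ observations have been made and $m$ more are planned. How many species will have frequency $l$ among all $n+m$? Favaro, Lijoi and Prünster [9] answer this in their Theorem 3, which gives all conditional factorial moments of that number. Their Theorems 1 and 2 treat separately the species already seen and those not yet seen.

Their proof builds on [14]. It conditions on the number of new species and on the number of observations belonging to them, and establishes marginal laws and a conditional independence property. Power moments are then expanded in Stirling numbers of the second kind, summed over the conditioning variables, and converted to factorial moments.

The closest earlier simplification is due to Cerquetti [4], who works directly with factorial moments, as we do. She derives the joint law of the sizes of the new blocks, taken in random order, and the joint law of the increments of the old blocks, and marginalizes each in turn. These steps use the multinomial Vandermonde identity, the Bell polynomial form of the central generalized Stirling numbers, and a convolution formula for the noncentral ones. She also obtains joint moments for several sizes, a subject pursued in [6]. For the weights (2), Greve [11] obtains moments of the new blocks from Riordan arrays.

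Both [9] and [4] divide the additional observations between old and new species, and later sum this division out. The proof below never makes it. Once the blocks being counted are deleted, what remains is an arbitrary extension of a smaller partition, and the total weight of such extensions is a rising factorial. Old and new blocks are handled together, and none of the intermediate laws or summation identities above is needed.

The formulae are not new, and the ingredients are classical. Counting tuples of blocks is the usual way to find moments of cycle counts [1]. Removing blocks from a product-form partition underlies Pitman's deletion of classes [16]. The insertion argument in Lemma 1 is the Chinese restaurant construction of Dubins and Pitman [17], with an indeterminate as parameter. The identity it proves is equivalent to the known law of the number of new species [13]; see also [2] for weighted partition models of the same numbers. Our contribution is the way these are combined: the identity is applied to the partition left after deletion.

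Section 2 states the conditional formulae, Section 3 specializes them to (2), and Section 4 contains the proofs.

## 2. Conditional moments of cluster frequencies

Fix $n,m,l\ge1$. All probabilities and expectations concerning the enlarged sample are conditional on an event $\{K_n=j,\ \mathbf N=\mathbf n\}$ of positive probability, where $\mathbf n=(n_1,\dots,n_j)$.

Call a block of $\Pi_{n+m}$ *old* if it meets $[n]$, and *new* otherwise. Let $O^{(n)}_{l,m}$ and $N^{(n)}_{l,m}$ be the numbers of old and new blocks of size $l$, and put
$$
M^{(n)}_{l,m}=O^{(n)}_{l,m}+N^{(n)}_{l,m}.
$$

The polynomial $(x)_{k\uparrow\sigma}$ is monic of degree $k$. Hence the identity
$$
(x+a)_d=\sum_{k=0}^d\mathscr S(d,k;a)\,(x)_{k\uparrow\sigma} \tag{3}
$$
defines numbers $\mathscr S(d,k;a)$, which are generalized Stirling numbers in the sense of [12]. The noncentral generalized factorial coefficients of [9] are defined by $(\sigma z-\gamma)_d=\sum_k\mathscr C(d,k;\sigma,\gamma)(z)_k$. Taking $x=\sigma z$ in (3) shows that
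$$
\mathscr S(d,k;a)=\frac{\mathscr C(d,k;\sigma,-a)}{\sigma^k}. \tag{4}
$$
The left side is a polynomial in $\sigma$ and $a$, so at $\sigma=0$ it is the limit of the right side, as used in [9].

For $0\le t\le r$, let $\mathcal C_{j,t}$ be the set of vectors $\mathbf c=(c_1,\dots,c_t)$ with $1\le c_1<\dots<c_t\le j$ and all $n_{c_i}\le l$. For $t=0$ it consists of the empty vector. Set
$$
|\mathbf n_{\mathbf c}|=\sum_{i=1}^tn_{c_i},\qquad d_{\mathbf c}=m-rl+|\mathbf n_{\mathbf c}|,\qquad a_{\mathbf c}=n-|\mathbf n_{\mathbf c}|-(j-t)\sigma,
$$
and
$$
H(r,t,\mathbf c)=t!\,\frac{m!}{d_{\mathbf c}!\,(l!)^{r-t}\prod_{i=1}^t(l-n_{c_i})!}\;[(1-\sigma)_{l-1}]^{r-t}\prod_{i=1}^t(n_{c_i}-\sigma)_{l-n_{c_i}} .
$$
Terms with $d_{\mathbf c}<0$ are omitted from all sums.

**Theorem 1.** *For any Gibbs-type partition, any $r\ge1$ and any $0\le t\le r$,*
$$
\mathbb E\Big[\big(O^{(n)}_{l,m}\big)_{[t]}\big(N^{(n)}_{l,m}\big)_{[r-t]}\Big]
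=\sum_{\mathbf c\in\mathcal C_{j,t}}H(r,t,\mathbf c)\sum_{k=0}^{d_{\mathbf c}}\frac{V_{n+m,\,j+k+r-t}}{V_{n,j}}\,\mathscr S(d_{\mathbf c},k;a_{\mathbf c}). \tag{5}
$$
*Moreover,*
$$
\mathbb E\Big[\big(M^{(n)}_{l,m}\big)_{[r]}\Big]
=\sum_{t=0}^r\binom rt\sum_{\mathbf c\in\mathcal C_{j,t}}H(r,t,\mathbf c)\sum_{k=0}^{d_{\mathbf c}}\frac{V_{n+m,\,j+k+r-t}}{V_{n,j}}\,\mathscr S(d_{\mathbf c},k;a_{\mathbf c}). \tag{6}
$$

In view of (4), formula (6) is Theorem 3 of [9]. The cases $t=r$ and $t=0$ of (5) are Theorems 1 and 2 of [9]. Taking $r=1$ gives the posterior means, which are the estimators proposed there.

**Remark 1.** In [9] the entries of $\mathbf c$ are only said to be distinct. Because $H$ contains the factor $t!$, each set of indices must be counted once, which is also the reading in [5]. For example, if $\mathbf n=(1,1)$ and $m=l=1$, then directly $\mathbb E[(O^{(2)}_{1,1})_{[2]}]=2V_{3,3}/V_{2,2}$. This agrees with (5), whereas summing over both orders would double it.

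## 3. Illustration: the two-parameter Poisson–Dirichlet process

### 3.1. Distributional results

For the weights (2), the sum over $k$ is an instance of (3).

**Proposition 1.** *Under $\mathrm{PD}(\sigma,\theta)$, the inner sum in (5) and (6) equals*
$$
\frac{(\theta+j\sigma)_{r-t\uparrow\sigma}\,(\theta+n-|\mathbf n_{\mathbf c}|+r\sigma)_{d_{\mathbf c}}}{(\theta+n)_m}. \tag{7}
$$

### 3.2. Asymptotics

Let $0<\sigma<1$, and let $f_\sigma$ be the density of a positive stable variable $T$ with $\mathbb E[e^{-\lambda T}]=e^{-\lambda^\sigma}$. For $q>0$, let $Y_q$ have density
$$
\frac{\Gamma(q\sigma+1)}{\sigma\Gamma(q+1)}\,y^{q-1/\sigma-1}f_\sigma(y^{-1/\sigma}),\qquad y>0 .
$$
Let $Z_{n,j}$ be the product of $Y_{(\theta+n)/\sigma}$ and an independent beta variable with parameters $(j+\theta/\sigma,\ n/\sigma-j)$. This variable was introduced in [8]. The next result is Theorem 4 of [9].

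**Theorem 2.** *Under $\mathrm{PD}(\sigma,\theta)$ with $0<\sigma<1$, put $p_l=\sigma(1-\sigma)_{l-1}/l!$. As $m\to\infty$, both $m^{-\sigma}N^{(n)}_{l,m}$ and $m^{-\sigma}M^{(n)}_{l,m}$ converge in distribution to $p_lZ_{n,j}$.*

## 4. Proofs

Let $\rho$ be a partition of a finite set $A$, and let $D$ be a finite set disjoint from $A$. Either set may be empty. An *extension of $\rho$ by $D$* is a partition of $A\cup D$ whose restriction to $A$ is $\rho$.

**Lemma 1.** *The extensions of $\rho$ by $D$ that have $|\rho|+k$ blocks have total weight $w(\rho)\,\mathscr S(|D|,k;a)$, where $a=|A|-\sigma|\rho|$.*

*Proof.* Give an extension $\pi$ with $|\rho|+k$ blocks the polynomial weight $w(\pi)(x)_{k\uparrow\sigma}$. Every extension is obtained from $\rho$ in exactly one way by inserting the elements of $D$ in a fixed order.

Suppose that $i$ elements have been inserted and $k$ blocks created. Putting the next element in an existing block $B$ multiplies the polynomial weight by $|B|-\sigma$, and starting a block multiplies it by $x+k\sigma$. These factors add up to
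$$
|A|+i-\sigma(|\rho|+k)+x+k\sigma=x+a+i,
$$
whatever the earlier choices were. The polynomial weights of all extensions therefore add up to $w(\rho)(x+a)_{|D|}$. Now compare the coefficients of $(x)_{k\uparrow\sigma}$, using (3). $\square$

### 4.1. Proof of Theorem 1

The formulae depend on $\Pi_n$ only through its block sizes, so it suffices to prove them conditionally on $\Pi_n=\rho=\{A_1,\dots,A_j\}$, where $|A_i|=n_i$. By (1), an extension $\pi$ of $\rho$ to $[n+m]$ has conditional probability
$$
\frac{V_{n+m,|\pi|}\,w(\pi)}{V_{n,j}\,w(\rho)}. \tag{8}
$$

For $\mathbf c\in\mathcal C_{j,t}$, call $(B_1,\dots,B_r)$ a *$\mathbf c$-list* if the $B_i$ are disjoint $l$-subsets of $[n+m]$, with $B_i\cap[n]=A_{c_i}$ for $i\le t$ and $B_i\cap[n]=\varnothing$ for $i>t$. Choosing $t$ old blocks of size $l$, and then $r-t$ new ones in order, gives
$$
\big(O^{(n)}_{l,m}\big)_{[t]}\big(N^{(n)}_{l,m}\big)_{[r-t]}
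=t!\sum_{\mathbf c\in\mathcal C_{j,t}}\ \sum_{\mathbf c\text{-lists}}\mathbf 1\{B_1,\dots,B_r\in\Pi_{n+m}\}. \tag{9}
$$
A $\mathbf c$-list is determined by distributing the $m$ additional elements among $B_1,\dots,B_r$ and a leftover set $D$ of size $d_{\mathbf c}$. So there are none if $d_{\mathbf c}<0$, and otherwise their number is
$$
\frac{m!}{d_{\mathbf c}!\,(l!)^{r-t}\prod_{i=1}^t(l-n_{c_i})!}. \tag{10}
$$

Fix a $\mathbf c$-list, and let $\rho'=\rho\setminus\{A_{c_1},\dots,A_{c_t}\}$, a partition of $n-|\mathbf n_{\mathbf c}|$ elements into $j-t$ blocks. Deleting $B_1,\dots,B_r$ is a bijection from the extensions $\pi$ of $\rho$ that contain these blocks onto all extensions $\pi'$ of $\rho'$ by $D$. We have $w(\pi)=[(1-\sigma)_{l-1}]^rw(\pi')$, and $|\pi|=j+k+r-t$ when $|\pi'|=|\rho'|+k$. Summing (8) with Lemma 1,
$$
\mathbb P[B_1,\dots,B_r\in\Pi_{n+m}]
=[(1-\sigma)_{l-1}]^r\,\frac{w(\rho')}{w(\rho)}\sum_{k=0}^{d_{\mathbf c}}\frac{V_{n+m,\,j+k+r-t}}{V_{n,j}}\,\mathscr S(d_{\mathbf c},k;a_{\mathbf c}). \tag{11}
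$$
Since $(1-\sigma)_{l-1}=(1-\sigma)_{n_{c_i}-1}(n_{c_i}-\sigma)_{l-n_{c_i}}$, the factor before the sum is
$$
[(1-\sigma)_{l-1}]^{r-t}\prod_{i=1}^t(n_{c_i}-\sigma)_{l-n_{c_i}}.
$$
Taking expectations in (9) and inserting (10) and (11) gives (5).

Finally, $(M^{(n)}_{l,m})_{[r]}$ counts the ordered $r$-tuples of distinct blocks of size $l$. Sorting the tuples by which positions hold old blocks gives
$$
\big(M^{(n)}_{l,m}\big)_{[r]}=\sum_{t=0}^r\binom rt\big(O^{(n)}_{l,m}\big)_{[t]}\big(N^{(n)}_{l,m}\big)_{[r-t]},
$$
and (6) follows. $\square$

### 4.2. Proof of Proposition 1

Put $x=\theta+(j+r-t)\sigma$. By (2),
$$
\frac{V_{n+m,\,j+k+r-t}}{V_{n,j}}=\frac{(\theta+j\sigma)_{r-t\uparrow\sigma}}{(\theta+n)_m}\,(x)_{k\uparrow\sigma}.
$$
Apply (3), noting that $x+a_{\mathbf c}=\theta+n-|\mathbf n_{\mathbf c}|+r\sigma$. $\square$

### 4.3. Proof of Theorem 2

As in [9], we use moments. As in [7], the old blocks can be discarded: $0\le M^{(n)}_{l,m}-N^{(n)}_{l,m}\le j$, so it is enough to treat $N^{(n)}_{l,m}$.

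Put $b=j+\theta/\sigma$ and $q=(\theta+n)/\sigma$, so that $0<b<q$. For $m\ge rl$, formulae (5) and (7) with $t=0$ give
$$
\mathbb E\Big[\big(N^{(n)}_{l,m}\big)_{[r]}\Big]=p_l^r\,(b)_r\,(m)_{[rl]}\,\frac{(q\sigma+r\sigma)_{m-rl}}{(q\sigma)_m}
\sim p_l^r\mu_r\,m^{r\sigma},
\qquad \mu_r=\frac{(b)_r\,\Gamma(q\sigma)}{\Gamma(q\sigma+r\sigma)},
$$
because $\Gamma(m+u)/\Gamma(m+v)\sim m^{u-v}$. The polynomial $x^r-(x)_{[r]}$ is a linear combination of falling factorials of lower order. Hence the $r$th moment of $m^{-\sigma}N^{(n)}_{l,m}$ tends to $p_l^r\mu_r$.

To identify the limit, note that for $s>0$
$$
\mathbb E[T^{-s\sigma}]=\frac1{\Gamma(s\sigma)}\int_0^\infty\lambda^{s\sigma-1}e^{-\lambda^\sigma}\,d\lambda=\frac{\Gamma(s)}{\sigma\Gamma(s\sigma)}.
$$
The law of $Y_q$ is that of $T^{-\sigma}$ reweighted by $y^q$, so
$$
\mathbb E[Y_q^r]=\frac{\mathbb E[T^{-(q+r)\sigma}]}{\mathbb E[T^{-q\sigma}]}=\frac{(q)_r\,\Gamma(q\sigma)}{\Gamma(q\sigma+r\sigma)}.
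$$
The beta factor has parameters $(b,q-b)$ and $r$th moment $(b)_r/(q)_r$. Thus $\mathbb E[Z_{n,j}^r]=\mu_r$.

Since $\mu_{r+1}/\mu_r=O(r^{1-\sigma})$, the variable $Z_{n,j}$ has an everywhere finite moment generating function. Its law is therefore determined by its moments, and convergence of all moments implies convergence in distribution [3, Theorems 30.1 and 30.2]. $\square$
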